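\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathsf{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{The Price of Non-Convexity: Minimax Rates for Locally Private Learning Under the Polyak-\L ojasiewicz Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Polyak-\L ojasiewicz (PL) condition is the usual substitute for strong convexity in the analysis of private federated learning. The guarantees known under it exceed the strongly convex rate by a power of the condition number $\kappa$, and it has been open whether this loss is necessary. This paper answers the question for local differential privacy. Consider $n$ devices, $d$ parameters, privacy level $\epsilon\le1$, $G$-Lipschitz losses and a $\mu$-PL population risk, and let $r=d/(n\epsilon^2)$. If only the risk is smooth, the minimax optimality gap is $(G^2/\mu)\min\{1,\kappa r\}$, so the factor $\kappa$ cannot be removed at any large sample size. If every loss is smooth, the gap is $(G^2/\mu)\min\{1,r+\kappa^2r^2\}$, so the factor disappears once $n\ge\kappa^2d/\epsilon^2$. Both rates are tight up to a factor $\log^4(2\kappa)$, in every dimension above a polylogarithmic threshold. The lower bounds hold for all fully interactive protocols, with unlimited computation and unrestricted access to the losses.
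\end{abstract}

\section{Introduction}

Federated learning trains a model on records that stay on the devices. When the server is not trusted, the messages themselves must be private, which is the local model of differential privacy (DP) \cite{klnrs,djw}. For $\mu$-strongly convex risks and $G$-Lipschitz losses, the cost of this constraint is understood. With $n$ devices and $d$ parameters, the optimality gap is of order $G^2r/\mu$ for large $n$ \cite{djw,stich}, where
\begin{equation}\label{eq:r}
r=\frac{d}{n\epsilon^2}.
\end{equation}
This rate does not involve the smoothness constant $L$. Under the weaker Polyak-\L ojasiewicz (PL) condition, the known guarantees acquire powers of $\kappa=L/\mu$.

This paper determines which of these powers are necessary. The answer depends on whether smoothness is assumed for the risk or for each individual loss.

\subsection{Optimization Under the PL Condition}

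The PL condition gives linear convergence of gradient descent without convexity \cite{polyak,karimi}. Variance reduction \cite{sarah,spider} improves the stochastic rates when each loss is smooth \cite{page}. Lower bounds under the PL condition are known for deterministic and finite-sum gradient oracles \cite{yue,bai}. Like the bounds for stationary points in \cite{carmon,arjevani}, they use a chain that reveals its coordinates one at a time.

Such bounds do not settle the private problem, for two reasons. First, a device knows its entire loss function and need not report a gradient. Second, a chain with $\kappa$ links spends only $d/\kappa$ coordinates on each link, whereas the cost of privacy is proportional to the number of coordinates learned. For stationary points, reference \cite{arora} discusses related obstacles and gives an informal argument for methods that privatize gradients.

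\subsection{Differential Privacy Under the PL Condition}

With a trusted server, private PL optimization is studied in \cite{wang,menart}. Without one, Liu and Simeone \cite{liu} analyze gradient descent over a noisy uplink, for a smooth PL objective with bounded sample gradients. They show that the noise variance at iteration $s$ should decay as $(1-1/\kappa)^{s/2}$. We use this schedule in Lemma~\ref{lem:gd}.

Lowy, Ghafelebashi and Razaviyayn \cite{lowy} ask for the best performance attainable on non-convex problems without a trusted server. For smooth losses under a proximal PL condition, their privacy terms exceed the strongly convex rate by $\kappa^2$ for the population risk and by $\kappa$ for the empirical risk, up to logarithms. They compare these with strongly convex lower bounds, which contain no $\kappa$. Optimal rates beyond convexity are again listed as open in \cite{gao}. We know of no earlier lower bound that separates PL from strongly convex risks under local privacy.

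Our proof builds on several existing ideas. Hiding a descending path in a sloping background goes back to \cite{vavasis,bubeck}. Pointer chasing is used for local privacy in \cite{jmr}, and the hardness of locally private selection is shown in \cite{klnrs,ullman}. The product form of interactive transcripts is exploited in \cite{braverman,dr,barnes}.

\subsection{Contributions and Organization}

The main findings are as follows. The rates are tight up to a factor $\log^4(2\kappa)$.

\noindent$\bullet$ {\bf Smooth risks:} The minimax gap is $(G^2/\mu)\min\{1,\kappa r\}$. Private gradient descent is therefore optimal among all protocols, and PL risks are harder than strongly convex ones by a factor $\kappa$.

\noindent$\bullet$ {\bf Smooth losses:} The minimax gap is $(G^2/\mu)\min\{1,r+\kappa^2r^2\}$. The strongly convex rate is attained for $n\ge\kappa^2d/\epsilon^2$. Any nontrivial accuracy still needs about $\kappa d/\epsilon^2$ devices.

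\noindent$\bullet$ {\bf A lower bound for all protocols:} We construct PL risks that force a protocol to learn about $\kappa$ secrets of about $d$ bits each. The secrets take turns occupying the same coordinates. A depth-first schedule over $O(\log\kappa)$ length scales keeps the risk smooth.

Section~\ref{sec:model} gives the model. Section~\ref{sec:risk} treats smooth risks and contains the construction. Section~\ref{sec:loss} treats smooth losses, and Section~\ref{sec:end} concludes.

\section{Models and Definitions}\label{sec:model}

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. Subscripted constants are fixed. Norms are Euclidean, and a function is $L$-smooth if its gradient is $L$-Lipschitz.

\subsection{Learning Problem}

Device $i\in\{1,\dots,n\}$ holds a record $z_i$. The records are drawn independently from an unknown law $P$. A loss $f$ and a regularizer $R$ are known to everyone, and the objective is
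\begin{equation}
(\text{Risk})\quad F(w)=\E_{z\sim P}f(w;z)+R(w),\quad w\in\mathbb R^d.
\end{equation}
The optimality gap of a point $w$ is $F(w)-F^*$, where $F^*=\min F$.

\subsection{Communication Model}

We allow full interaction over finitely many rounds. In each round, the transcript so far selects a device. That device publishes a random message whose law depends on the transcript and on its own record. A device may speak many times. The transcript $\pi$ includes any public randomness, and the output $\hat w$ is a function of $\pi$.

Our lower bounds use finite sets of records. Grouping the messages by sender then gives the transcript a density
\begin{equation}\label{eq:product}
(\text{Product form})\quad \prod_{i=1}^n\psi_i(\pi\,|\,z_i)
\end{equation}
with respect to a measure that does not depend on the records. We write $\Pi(P)$ for the law of the transcript when all records are drawn from $P$.

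\subsection{Differential Privacy}

\begin{definition}[Local DP]
A protocol is $\epsilon$-locally private if the transcript laws $\Pi$ and $\Pi'$ for any two data sets that differ at one device satisfy $\Pi\le e^\epsilon\Pi'$.
\end{definition}

We take $0<\epsilon\le1$. The definition then implies
\begin{equation}\label{eq:chi}
\chi^2(\Pi\,\|\,\Pi')\le(e^\epsilon-1)^2\le3\epsilon^2 .
\end{equation}
The lower bounds use privacy only through the bound $\chi^2\le3\epsilon^2$. They therefore also cover $\epsilon^2/2$-zero-concentrated DP (zCDP) \cite{bun}, which includes protocols protected by Gaussian noise.

\subsection{Assumptions on the Loss Functions}

\begin{assumption}[Lipschitz Losses]\label{as:lip}
Each $f(\cdot;z)$ is continuously differentiable with $\|\nabla f\|\le G$. The regularizer is convex and differentiable, with $\nabla R(0)=0$.
\end{assumption}

\begin{assumption}[Smooth Risk]\label{as:smooth}
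The risk $F$ is $L$-smooth.
\end{assumption}

\begin{assumption}[PL Condition]\label{as:pl}
The risk attains its minimum, and $\|\nabla F(w)\|^2\ge2\mu[F(w)-F^*]$ for all $w$.
\end{assumption}

\begin{assumption}[Smooth Losses]\label{as:loss}
Each $f(\cdot;z)$ is $L$-smooth.
\end{assumption}

The regularizer matters because a non-constant PL function cannot be globally Lipschitz. Assumptions~\ref{as:lip} and \ref{as:pl} give $F(0)-F^*\le G^2/(2\mu)$. We define
\begin{equation}
(\text{Minimax gap})\quad\sup_{f,R}\ \inf\ \sup_P\ \E[F(\hat w)-F^*],
\end{equation}
where the infimum is over $\epsilon$-locally private protocols. We call this quantity $\cE_{\rm risk}$ when the suprema are subject to Assumptions~\ref{as:lip}--\ref{as:pl}, and $\cE_{\rm loss}$ when Assumption~\ref{as:loss} is added. Let $\kappa=L/\mu\ge1$ and $\Lambda=\log_2(2\kappa)$. The lower bounds require
\begin{equation}\label{eq:dim}
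d\ge C_0\,\Lambda\ln(2n\kappa)
\end{equation}
for a large absolute constant $C_0$. The upper bounds hold for all $d$.

\section{Smooth Risks}\label{sec:risk}

In this section, we determine $\cE_{\rm risk}$. We first analyze gradient descent. We then construct a hard family of risks and bound what a private protocol can learn about it.

\subsection{Convergence Analysis}

Devices report vectors through the following known mechanism.

\begin{lemma}[Vector Randomizer \cite{djw}]\label{lem:djw}
For every $B>0$, there is an $\epsilon$-locally private randomizer $v\mapsto\hat v$ on $\{\|v\|\le B\}$ with $\E\hat v=v$ and $\E\|\hat v\|^2\le\nu B^2$, where $\nu=C_1d/\epsilon^2$ and $C_1\ge1$.
\end{lemma}

If $\kappa r>1/8$, the server outputs $0$. Otherwise, it starts from $0$ and takes $S=\lceil\kappa\ln(1/(\kappa r))\rceil$ gradient steps of size $1/L$. Step $s$ adds $\nabla R$ to the average of the randomized gradients of
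\begin{equation}\label{eq:batch}
(\text{Batch size})\quad b_s=\Big\lceil\frac{n}{6\kappa}\,e^{-(S-s)/(2\kappa)}\Big\rceil
\end{equation}
fresh devices. This is the noise schedule of \cite{liu}, expressed in batch sizes. Each device speaks once, so the protocol is $\epsilon$-locally private.

\begin{lemma}[Optimality Gap for Smooth Risks]\label{lem:gd}
Under Assumptions~\ref{as:lip}--\ref{as:pl}, this protocol uses at most $n$ devices, and its expected gap is at most $C(G^2/\mu)\min\{1,\kappa r\}$.
\end{lemma}
\noindent\emph{Proof:} See Appendix~\ref{ap:gd}.

\subsection{A Hard Family of Risks}\label{sec:hard}

The model consists of a scalar clock $t$ and a few vector registers. The risk decreases with $t$ only while the registers hold the secrets that are current at time $t$. Otherwise it increases with $t$. A weak force leads from each secret to the next.

The main difficulty is smoothness. At time $t$, the correct registers must lower the risk by $2t$, and a narrow well of that depth has large curvature. We therefore keep passing the accumulated depth to wider wells.

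\subsubsection{Schedule}
Fix an integer $H\ge1$. Walk around the complete binary tree of height $H$ in depth-first order, starting and ending at the root and crossing each edge twice. Number the visits $1,\dots,N$, where $N=2^{H+2}-3$. The middle visit $j_0=2^{H+1}-1$ is at the root.

Visit $j$ has height $h_j$, with leaves at height $0$, and radius $\rho_j=2^{h_j}$. For $j<N$, its \emph{heir} $j^+$ is the first later visit of height at least $h_j$. Put $\ell_j=\max\{\rho_j,\rho_{j+1}\}$ for $1\le j<N$, and $\ell_0=\ell_N=\ell_{N+1}=2^H$. Let $\tau_0=0$, $\tau_{j+1}=\tau_j+\ell_j$ and $J_j=[\tau_j,\tau_{j+1}]$. Each level of edges contributes $4\cdot2^H$ to the total time, so
\begin{equation}
T:=\tau_{N+2}=(4H+3)2^H .
\end{equation}

For $0\le j\le N+1$, let $\phi_j$ be the piecewise linear function that equals $1$ at $\tau_j$, vanishes at the other knots $\tau_0,\dots,\tau_{N+2}$, and is constant on each side of $[0,T]$. For $1\le j\le N$, define
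\begin{equation*}
\sigma_j(t)=\frac{2\int_0^t\phi_j}{\ell_{j-1}+\ell_j},\qquad A_j=\ell_{j-1}+\ell_j+\sum_{i:\,i^+=j}A_i .
\end{equation*}
Thus $\sigma_j$ rises from $0$ to $1$ on $J_{j-1}\cup J_j$. The depths are
\begin{align}
(\text{Depths})\quad D_j&=A_j(\sigma_j-\sigma_{j^+}),\quad1\le j<N,\nonumber\\
D_0&=2\textstyle\int_0^t\phi_0,\nonumber\\
D_N&=A_N\sigma_N+2\textstyle\int_0^t\phi_{N+1}.\label{eq:depth}
\end{align}

For $0\le j<N$, the switch $\omega_j(t)$ equals $1$ on $J_j$. It rises on $J_{j-1}$ and falls on $J_{j+1}$ along the rescaled cubic $3v^2-2v^3$, and is zero elsewhere. As exceptions, $\omega_0=1$ for all $t\le\tau_1$, and $\omega_{N-1}=1$ for all $t\ge\tau_{N-1}$.

\subsubsection{Landscape}
There are three registers in $\mathbb R^m$ for each height. The visits of a given height use its three registers in rotation. We write $x_j$ for the register used by visit $j$, so that different indices can denote the same register. Together with $t$, the dimension is $1+3(H+1)m$.

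By the Gilbert--Varshamov bound, there is a set $\cC$ of $M\ge e^{m/8}$ unit vectors in $\mathbb R^m$ with pairwise distances at least $1$. The \emph{secrets} are $a_1,\dots,a_N\in\cC$, where $a_1$ is fixed and public. Write
\begin{equation*}
u_j(y)=\|x_j/\rho_j-y\|,\qquad u_j=u_j(a_j).
\end{equation*}
We use three non-increasing profiles with values in $[0,1]$:
\begin{itemize}
\item a smooth \emph{well} $p$, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$;
\item a smooth \emph{gate} $q$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$;
\item a \emph{guide} $g$, equal to $1-u^2/32$ on $[0,4]$ and to $(8-u)_+^2/32$ on $[4,\infty)$.
\end{itemize}
Abbreviate $p_j=p(u_j)$, $q_j=q(u_j)$ and $g_j=g(u_j)$, and set $p_0=q_0=1$ and $g_0=0$. Let $Q$ be half the squared distance to the convex set on which $t\in[0,T]$ and each register of height $h$ has norm at most $2^{h+1}$. The landscape is
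\begin{align}
\Phi={}&t-\sum_{j=0}^ND_j(t)\,p_j+Q\nonumber\\
&-\frac1{24}\sum_{j=0}^{N-1}\ell_j\,\omega_j(t)\,(q_jg_{j+1}+q_{j+1}g_j).\label{eq:phi}
\end{align}

\begin{lemma}[Properties of the Landscape]\label{lem:land}
For every choice of secrets, $\Phi$ attains its minimum $\Phi^*$, and:
\begin{itemize}
\item $\Phi$ is $C$-smooth;
\item $\Phi-\Phi^*\le C_2T\,\|\nabla\Phi\|^2$ everywhere;
\item $\Phi-\Phi^*\ge T/7$ whenever $u_j\ge\frac14$ for all $j>j_0$.
\end{itemize}
\end{lemma}
\noindent\emph{Proof:} See Appendix~\ref{ap:land}.

\subsubsection{Records}
We now write $\Phi$ as an average of losses in which the secrets are hidden among decoys. A \emph{link} is an ordered pair $e=(j,j')$ of consecutive visits. Its \emph{color} is given by its direction and by the parity of $\min\{j,j'\}$. There are four colors, and links of the same color share no visit.

Fix $0<\beta\le1/(4H^2)$. The law $P_a$ produces three kinds of records.
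\begin{itemize}
\item With probability $\frac12-\beta$, the record is a blank symbol $\bot$.
\item With probability $\frac12$, it is a \emph{well record}. For each visit $j$, it has a table of independent uniform signs $\zeta_{j,y}$ indexed by $y\in\cC$. The entry $\zeta_{j,a_j}$ is overwritten by $+1$.
\item With probability $\beta/4$ for each color, it is a \emph{link record}. For each link $e=(j,j')$ of that color, it has a table of independent uniform entries $(\zeta_{e,y},v_{e,y})\in\{\pm1\}\times\cC$ indexed by $y\in\cC$. Independently for each link, with probability $\frac12$, the entry at $y=a_j$ is overwritten by $(+1,a_{j'})$.
\end{itemize}
Let $\Psi_\bot=t-D_0-\ell_0\omega_0g_1/24$. For a well record, put
\begin{equation}\label{eq:wellrec}
\Psi_z=\Psi_\bot-2\sum_{j=1}^ND_j\sum_{y\in\cC}\zeta_{j,y}\,p(u_j(y)).
\end{equation}
For a link record, put
\begin{equation}\label{eq:linkrec}
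\Psi_z=\Psi_\bot-\sum_{e}\frac{\ell_e\omega_e}{3\beta}\sum_{y\in\cC}\zeta_{e,y}\,q(u_j(y))\,g(u_{j'}(v_{e,y})).
\end{equation}
Here $e=(j,j')$ runs over the links of the record's color, and $\ell_e,\omega_e$ have index $\min\{j,j'\}$. Entries that are not overwritten contribute mean zero, so $\E\Psi_z+Q=\Phi$. Finally, define
\begin{equation}\label{eq:scale}
f(w;z)=\alpha\lambda\Psi_z(w/\lambda),\qquad R(w)=\alpha\lambda Q(w/\lambda),
\end{equation}
with $\alpha=c_1\beta G$ for a small constant $c_1$, and $\lambda=\alpha/(2C_2T\mu)$. Neither $f$ nor $R$ depends on $a_2,\dots,a_N$. We say that a protocol \emph{succeeds} if $u_j<\frac14$ at the point $\hat w/\lambda$ for some $j>j_0$.

\begin{lemma}[Properties of the Hard Instances]\label{lem:inst}
These instances satisfy Assumptions~\ref{as:lip} and \ref{as:pl}. For some $C_3\ge1$, the risk is $C_3T\mu$-smooth and each loss is $C_3T\mu/\beta$-smooth. A protocol that does not succeed has gap at least $c\beta^2G^2/\mu$.
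\end{lemma}
\noindent\emph{Proof:} See Appendix~\ref{ap:land}.

\subsection{Differential Privacy Analysis}

Fix a law $P$ and a device $i$. Let $W^i_z$ be the density of the transcript when device $i$ holds $z$ and the others draw from $P$. Put $W^i_{P'}=\sum_zP'(z)W^i_z$. By \eqref{eq:chi} and the joint convexity of $\chi^2$,
\begin{equation}\label{eq:W}
\int\frac{(W^i_z-W^i_\bot)^2}{W^i_\bot}\le3\epsilon^2\quad\text{for all }z.
\end{equation}

\begin{lemma}[One Device at a Time]\label{lem:one}
For any laws $P$ and $P'$,
\begin{align}
\KL(\Pi(P)\,\|\,\Pi(P'))&\le\sum_{i=1}^n\int\frac{(W^i_P-W^i_{P'})^2}{W^i_{P'}},\label{eq:kl}\\
\TV(\Pi(P),\Pi(P'))&\le\frac12\sum_{i=1}^n\int|W^i_P-W^i_{P'}|.\label{eq:tv}
\end{align}
\end{lemma}
\noindent\emph{Proof:} See Appendix~\ref{ap:info}.

For $1\le j<N$, let $P_a^{-j}$ be the law $P_a$ with the chain \emph{cut} at $j$. This means that the tables of the links $(j,j+1)$ and $(j+1,j)$ are never overwritten.

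\begin{lemma}[Information Budget]\label{lem:budget}
For every choice of secrets,
\begin{equation}
\sum_{j=1}^{N-1}\KL\big(\Pi(P_a)\,\|\,\Pi(P_a^{-j})\big)\le6n\beta^2\epsilon^2 .
\end{equation}
\end{lemma}

\begin{lemma}[A Cut Chain Cannot Be Followed]\label{lem:cut}
Let $a_2,\dots,a_N$ be independent and uniform on $\cC$, and let $j<j_0$. With records drawn from $P_a^{-j}$, the probability of success is at most $3nN/\sqrt M$.
\end{lemma}
\noindent\emph{Proof of Lemmas~\ref{lem:budget} and \ref{lem:cut}:} See Appendix~\ref{ap:info}.

The two lemmas work against each other. By Lemma~\ref{lem:cut}, a successful protocol must distinguish the true law from each of $2^H$ cut laws, with divergence of order $m$. By Lemma~\ref{lem:budget}, all of these divergences are paid from one budget, however the devices interact.

\subsection{Minimax Rate}

\begin{proposition}\label{prop:main}
Assume \eqref{eq:dim}. There is a constant $c_2>0$ with the following property. Suppose that $14C_3\le X\le\kappa$ and
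\begin{equation}\label{eq:cond}
0<\beta\le\frac1{4\Lambda^2},\qquad\beta^2\le\frac{c_2Xr}{\Lambda^2}.
\end{equation}
Then the minimax gap is at least $c\beta^2G^2/\mu$ on instances that satisfy Assumptions~\ref{as:lip} and \ref{as:pl}, have an $X\mu$-smooth risk, and have $X\mu/\beta$-smooth losses.
\end{proposition}
\noindent\emph{Proof:} See Appendix~\ref{ap:main}.

We also need the classical bound for mean estimation \cite{djw,dr}. Appendix~\ref{ap:main} includes a short proof for our model.

\begin{lemma}[Quadratic Instances]\label{lem:quad}
If $d\ge23$, then $\cE_{\rm risk}\ge\cE_{\rm loss}\ge c\,(G^2/\mu)\min\{1,r\}$.
\end{lemma}

\begin{theorem}\label{thm:risk}
Under \eqref{eq:dim}, the minimax gap for smooth risks satisfies
\begin{equation}
\frac{c}{\Lambda^4}\frac{G^2}{\mu}\min\{1,\kappa r\}\le\cE_{\rm risk}\le C\frac{G^2}{\mu}\min\{1,\kappa r\}.
\end{equation}
\end{theorem}
\noindent\emph{Proof:} The upper bound is Lemma~\ref{lem:gd}. If $\kappa<14C_3$, the lower bound follows from Lemma~\ref{lem:quad}. Otherwise, apply Proposition~\ref{prop:main} with $X=\kappa$ and $\beta^2=\min\{c_2,\frac1{16}\}\min\{1,\kappa r\}/\Lambda^4$. \hfill$\Box$

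The factor $\kappa$ in Theorem~\ref{thm:risk} persists as $n$ grows, as long as \eqref{eq:dim} holds. It is therefore not a burn-in effect or a weakness of gradient methods. It also persists when devices hold several records.

\begin{corollary}\label{cor}
Suppose that the devices hold independent, identically distributed data sets of $K$ possibly dependent records each. Let a device's loss be the average over its records, and require $\epsilon^2/2$-zCDP for the change of one record. Put $k=\min\{K,\lfloor1/\epsilon\rfloor\}$. If \eqref{eq:dim} holds, $K\epsilon\le\sqrt d$ and $n\ge\kappa d/(k\epsilon)^2$, then the minimax gap under Assumptions~\ref{as:lip}--\ref{as:pl} lies between $c\Lambda^{-4}$ and $C$ times
\begin{equation*}
\frac{\kappa\,G^2d}{\mu\,nK^2\epsilon^2}.
\end{equation*}
\end{corollary}
\noindent\emph{Proof:} Give each device $k$ copies of one record and $K-k$ records with zero loss. By group privacy \cite{bun}, the protocol is $(k\epsilon)^2/2$-zCDP for a change of the copied record. The lower bound of Theorem~\ref{thm:risk} thus applies with $k\epsilon$ and $Gk/K$ in place of $\epsilon$ and $G$. For the upper bound, each device adds Gaussian noise of standard deviation $2G/(K\epsilon)$ to its average gradient. The proof of Lemma~\ref{lem:gd} then applies with $\nu=1+4d/(K\epsilon)^2$ and with $\nu/n$ in place of $r$. \hfill$\Box$

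\section{Smooth Losses}\label{sec:loss}

In this section, we add Assumption~\ref{as:loss}. A difference of gradients at nearby points is now small for every record, so it can be reported with little noise.

\subsection{Convergence Analysis}

We use the recursive gradient estimator of \cite{sarah,spider}, with the privacy noise scaled to the step length as in \cite{arora,lowy}. The protocol starts from $0$ and runs stages with parameters $\theta=1,\frac12,\frac14,\dots$ while enough fresh devices remain.

A stage takes $S=\lceil16\kappa\rceil$ steps
\begin{equation}
w_{s+1}=w_s-\frac{v_s+\nabla R(w_s)}{2L},\qquad0\le s<S.
\end{equation}
Let $I=\lceil\theta^{-1/2}\rceil$. When $I$ divides $s$, the vector $v_s$ is the average of $\lceil2\nu/\theta\rceil$ randomized gradients at $w_s$. Otherwise, $v_s-v_{s-1}$ is the average of $\lceil I\nu\rceil$ randomized differences
\begin{equation*}
\nabla f(w_s;z)-\nabla f(w_{s-1};z),
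\end{equation*}
using Lemma~\ref{lem:djw} with $B=L\|w_s-w_{s-1}\|$. The stage returns a uniformly random point among $w_0,\dots,w_{S-1}$. Again, each device speaks at most once.

\begin{lemma}[Optimality Gap for Smooth Losses]\label{lem:vr}
Under Assumptions~\ref{as:lip}--\ref{as:loss}, this protocol has expected gap at most $C(G^2/\mu)\min\{1,r+\kappa^2r^2\}$.
\end{lemma}
\noindent\emph{Proof:} See Appendix~\ref{ap:vr}.

\subsection{Minimax Rate}

\begin{theorem}\label{thm:loss}
Under \eqref{eq:dim}, the minimax gap for smooth losses is as follows.
\begin{itemize}
\item If $n\ge\kappa^2d/\epsilon^2$, then
\begin{equation}
c\,\frac{G^2}{\mu}\,r\le\cE_{\rm loss}\le C\,\frac{G^2}{\mu}\,r .
\end{equation}
\item Otherwise,
\begin{equation}
\frac{c}{\Lambda^4}\frac{G^2}{\mu}\min\{1,\kappa r\}^2\le\cE_{\rm loss}\le C\frac{G^2}{\mu}\min\{1,\kappa r\}^2 .
\end{equation}
\end{itemize}
\end{theorem}
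\noindent\emph{Proof:} The first case is the one in which $\kappa^2r^2\le r$. Lemma~\ref{lem:vr} gives both upper bounds, and Lemma~\ref{lem:quad} gives the first lower bound. For the second, set
\begin{equation*}
\beta=\min\{c_2,\tfrac14\}\min\{1,\kappa r\}/\Lambda^2,\qquad X=\kappa\beta .
\end{equation*}
Then \eqref{eq:cond} holds, and $X\mu\le X\mu/\beta=L$. If $X\ge14C_3$, Proposition~\ref{prop:main} gives the bound $c\beta^2G^2/\mu$. If not, then $\beta^2\le14C_3\beta/\kappa\le Cr$ and $\beta^2\le1$, so Lemma~\ref{lem:quad} gives the same bound. \hfill$\Box$

Theorem~\ref{thm:loss} has three regimes, up to logarithms of $\kappa$. Below $\kappa d/\epsilon^2$ devices, no protocol improves on the trivial output in the worst case. The gap then falls as $1/n^2$ until $n$ reaches $\kappa^2d/\epsilon^2$. Beyond that point, it has the strongly convex order.

\section{Conclusions}\label{sec:end}

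We have determined how the condition number enters locally private learning under the PL condition. It multiplies the strongly convex rate when only the risk is smooth, and it sets a burn-in size when every loss is smooth. In both cases, protocols that contact each device once are optimal among all fully interactive protocols, up to logarithms of $\kappa$.

The factor $\log^4(2\kappa)$ remains, and so do dimensions below the threshold \eqref{eq:dim}. Our results concern the population risk, because the empirical risks of the hard instances need not satisfy the PL condition. They also do not cover a trusted server, for which the privacy constraint applies to the output alone and \eqref{eq:W} is unavailable.

\appendix

\subsection{Proof of Lemma~\ref{lem:gd}}\label{ap:gd}

If $\kappa r>1/8$, the bound $F(0)-F^*\le G^2/(2\mu)$ suffices. Otherwise $n\ge1/r\ge8$, and $\ln x\le x/e$ gives $S\le n/e+1\le n/2$. Since $\sum_{s\ge0}e^{-s/(2\kappa)}\le3\kappa$, the batches \eqref{eq:batch} use at most $n/2+S\le n$ devices.

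The gradient estimate at step $s$ is conditionally unbiased, with variance at most $\nu G^2/b_s$. Let $\Delta_s$ be the expected gap after step $s$. Smoothness and the PL condition give
\begin{equation*}
\Delta_s\le e^{-1/\kappa}\Delta_{s-1}+\frac{\nu G^2}{2Lb_s}.
\end{equation*}
Unrolling this recursion, we obtain
\begin{align*}
\Delta_S&\le\kappa r\,\frac{G^2}{2\mu}+\frac{\nu G^2}{2L}\cdot\frac{6\kappa}{n}\sum_{s=1}^Se^{-(S-s)/(2\kappa)}\\
&\le\Big(\frac12+9C_1\Big)\frac{G^2}{\mu}\,\kappa r .
\end{align*}

\subsection{Proofs of Lemmas~\ref{lem:land} and \ref{lem:inst}}\label{ap:land}

\emph{Step 1: The depths.} For $1\le j\le N$, both $\ell_{j-1}$ and $\ell_j$ lie in $[\rho_j,2\rho_j]$. Hence consecutive lengths differ by a factor of at most two, $|\sigma_j'|\le1/\rho_j$, and $|\sigma_j''|\le1/\rho_j^2$.

We have $D_j\ge0$ for $j\ge1$. This is clear for $j=N$. If $j^+\ge j+2$, then $\sigma_j$ reaches $1$ before $\sigma_{j^+}$ leaves $0$. If $j^+=j+1$, the two functions vary together only on $J_j$. At $t=\tau_j+v\ell_j$, we have $1-\sigma_j\le(1-v)^2$ and $\sigma_{j+1}\le v^2$, so $\sigma_j\ge\sigma_{j+1}$.

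The definition of $A_j$ makes the sum of the depths telescope:
\begin{equation}\label{eq:sum}
\sum_{j=0}^ND_j(t)=2\int_0^t\sum_{j=0}^{N+1}\phi_j .
\end{equation}
The right side equals $2t$ for $t\le\tau_{N+1}$, and it is at most $2\min\{t,T\}$ for all $t$.

The number $A_j$ is the sum of $\ell_{i-1}+\ell_i$ over $i=j$ and all visits $i$ whose chain of heirs reaches $j$. Between such an $i$ and $j$, the walk stays at height at most $h=h_j$. It therefore stays in the subtree of the node visited at $j$. The tour of this subtree has length $4h2^h$, and the two adjoining intervals have length at most $2^{h+1}$ each. Thus $A_j\le(8h+4)2^h$. Since $\rho_{j^+}\ge\rho_j$, we obtain
\begin{equation}\label{eq:Dbound}
|D_j^{(k)}|\le C(h_j+1)\rho_j^{1-k},\qquad j\ge1,\ k=0,1,2.
\end{equation}

\emph{Step 2: Registers do not conflict.} Call visit $i\ge1$ \emph{live} at time $t$ if $D_i$, $\omega_{i-1}$ or $\omega_i$ is nonzero there, with $\omega_N=0$. Visit $i$ is live only in $(\tau_{i-2},\tau_{i^++1})$. Here the left end is read as $-\infty$ for $i=1$, and the right end as $+\infty$ for $i\ge N-1$. These exceptional visits are the first or last of their height.

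Let $i_1<i_2<\cdots$ be the visits of one height. Then $i_k^+\le i_{k+1}$ and $i_{k+1}\ge i_k+2$, so $i_k^++1<i_{k+3}-2$. Hence each register serves at most one live visit at any time.

\emph{Step 3: Derivative bounds.} The radial functions built from $p$, $q$ and $g$ have first and second derivatives bounded independently of $m$. Second derivatives are understood almost everywhere. In each sum over $y$ in \eqref{eq:wellrec} and \eqref{eq:linkrec}, at most one term is nonzero at any point, because $\cC$ is $1$-separated.

By \eqref{eq:Dbound}, a well term of height $h$ has gradient $O(h+1)$ and Hessian $O((h+1)2^{-h})$. By Step 2, at most three such terms per height are present at any time. Their total therefore has gradient $O(H^2)$ and Hessian $O(1)$.

A guide term has amplitude $O(\ell_j)$ and varies on the scale $\ell_j\ge1$ in all of its variables. Its gradient and Hessian are thus $O(1)$, before the factor $1/\beta$ in \eqref{eq:linkrec}. At most three switches are nonzero at a time. Finally, $t-D_0$ has bounded first and second derivatives, and $Q$ is $1$-smooth.

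It follows that $\Phi$ is $C$-smooth. Since $H^2\le1/\beta$, each $\Psi_z$ is $C/\beta$-Lipschitz and $C/\beta$-smooth.

Write $\Gamma$ for the second line of \eqref{eq:phi}. It satisfies
\begin{equation}\label{eq:Gamma}
-2^H/4\le\Gamma\le0,\qquad|\partial_t\Gamma|\le1/2 .
\end{equation}
For the last bound, at most two switches vary on $J_j$. Each contributes at most $\frac1{24}\cdot2\ell_j\cdot2\cdot\frac3{2\ell_j}=\frac14$.

\emph{Step 4: Far from the confining set.} By \eqref{eq:sum} and \eqref{eq:Gamma}, $\Phi\ge-2T+Q$, so the minimum is attained. Also $\Phi\le|t|+Q\le2T+2Q$. Hence
\begin{equation}\label{eq:gapQ}
\Phi-\Phi^*\le4T+2Q .
\end{equation}

For a live visit $i$ with $u_i>0$, let $\partial_i$ be the derivative along the unit vector pointing from $\rho_ia_i$ to $x_i$. By Step 2, the well and guide terms depend on this register only through $u_i$, and each is non-decreasing in $u_i$. If $\|x_i\|\ge2\rho_i$, the cosine between this direction and $x_i$ is at least $(\|x_i\|-\rho_i)/(\|x_i\|+\rho_i)\ge1/3$. Therefore every term of $\Phi$ has $\partial_i\ge0$, and
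\begin{equation}\label{eq:radial}
\partial_i\Phi\ge\tfrac13(\|x_i\|-2\rho_i)_+ .
\end{equation}
A register with no live visit appears only in $Q$. Moreover, $\partial_t\Phi=-1+t$ for $t<0$, and $\partial_t\Phi=1+t-T$ for $t>T$. Summing over the variables gives
\begin{equation}\label{eq:gradQ}
\|\nabla\Phi\|^2\ge\tfrac29Q .
\end{equation}

\emph{Step 5: No spurious stationary points.} Define the \emph{core} by $t\in J_{N+1}$ and $u_{N-1},u_N\le\frac18$. We show that every point with $\|\nabla\Phi\|<c_3:=1/3072$ lies in the core.

Choose the \emph{active pair} $(k,k+1)$ as follows. If $t\in J_j$ with $0\le j<N$, take $k=j$. Take $k=0$ for $t<0$, and $k=N-1$ for $t>\tau_N$. Then $\omega_k(t)=1$, and $D_i'(t)\le0$ for all $i$ outside the pair.

Let $\{i,i'\}$ be the active pair, with $i\ge1$, and suppose that $p_{i'}>0$. Then $q_{i'}=1$. If $\frac18\le u_i\le4$, the guide term gives
\begin{equation*}
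\partial_i\Phi\ge\frac{\ell_k}{24}\cdot\frac{u_i}{16\rho_i}\ge c_3 .
\end{equation*}
If $u_i>4$, then $\|x_i\|>3\rho_i$, and \eqref{eq:radial} gives $\partial_i\Phi\ge\frac13$. Both are impossible, so $u_i<\frac18$ and $p_i=1$. Applying this in both directions leaves two cases for
\begin{equation*}
\partial_t\Phi=1-\sum_{i=0}^ND_i'p_i+\partial_t\Gamma+\partial_tQ .
\end{equation*}
\begin{itemize}
\item If $p_k=p_{k+1}=0$, then $k\ge1$, so $t>0$ and $\partial_tQ\ge0$. The sum is non-positive. Thus $\partial_t\Phi\ge\frac12$, a contradiction.
\item Otherwise $p_k=p_{k+1}=1$, and $u_i<\frac18$ for each $i\ge1$ in the pair. If $t\le\tau_{N+1}$, the sum is at least $\sum_iD_i'=2$, so $\partial_t\Phi\le-\frac12$. If $t\ge T$, then $\partial_t\Phi\ge1$. Hence $t\in J_{N+1}$, and the point is in the core.
\end{itemize}

\emph{Step 6: The PL inequality.} Outside the core, Step 5, \eqref{eq:gapQ} and \eqref{eq:gradQ} give
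\begin{equation*}
\Phi-\Phi^*\le(4T/c_3^2+9)\,\|\nabla\Phi\|^2 .
\end{equation*}
A minimizer is stationary, so it lies in the core. On the core, $D_0$ is constant, $D_1,\dots,D_{N-1}$ vanish, and $\omega_{N-1}$ is the only nonzero switch. With $t^*$ the midpoint of $J_{N+1}$, we get
\begin{equation*}
\Phi-\Phi^*=\frac{(t-t^*)^2}{2^H}+\frac{2^H}{768}(u_{N-1}^2+u_N^2)+Q ,
\end{equation*}
where $Q$ involves only the other registers. This is a sum of squared distances to convex sets in separate variables, with coefficients at least $2^{-H}/768$. It is therefore at most $192\cdot2^H\|\nabla\Phi\|^2$. As $2^H\le T$, the second claim of Lemma~\ref{lem:land} follows.

\emph{Step 7: The cost of failure.} Take $t=\tau_{N+1}$, $u_N=0$ and all other registers zero. This shows that $\Phi^*\le-\tau_{N+1}$.

Now suppose that $p_j=0$ for all $j>j_0$. The function $\sum_{j\le j_0}D_j$ is at most $2t$, and it is non-increasing after $\tau_{j_0+1}$. With \eqref{eq:Gamma}, this gives $\Phi\ge-\tau_{j_0+1}-2^H/4$. The two halves of the tour have equal length, and $\ell_{j_0}=\ell_N$, so $\tau_{N+1}-\tau_{j_0+1}=2H2^H$. Thus $\Phi-\Phi^*\ge H2^H\ge T/7$. This proves Lemma~\ref{lem:land}.

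\emph{Step 8: Scaling.} By \eqref{eq:scale}, $F(w)=\alpha\lambda\Phi(w/\lambda)$. Step 3 shows that the losses are $C\alpha/\beta$-Lipschitz, which is at most $G$ for small $c_1$. The regularizer is convex and minimized at $0$. Lemma~\ref{lem:land} gives
\begin{equation*}
F-F^*\le\frac{C_2T\lambda}{\alpha}\|\nabla F\|^2=\frac{\|\nabla F\|^2}{2\mu}.
\end{equation*}
The risk and the losses have smoothness $C\alpha/\lambda$ and $C\alpha/(\beta\lambda)$, where $\alpha/\lambda=2C_2T\mu$. Failure costs at least $\alpha\lambda T/7=\alpha^2/(14C_2\mu)$. This proves Lemma~\ref{lem:inst}.

\subsection{Proofs of Lemmas~\ref{lem:one}--\ref{lem:cut}}\label{ap:info}

\emph{Lemma~\ref{lem:one}.} Each $W^i_P$ is the density of $\Pi(P)$. Where this density is positive, put $Y_i=W^i_{P'}/W^i_P$. By \eqref{eq:product}, the density of $\Pi(P')$ divided by that of $\Pi(P)$ is $\prod_iY_i$. Taking expectations under $\Pi(P)$,
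\begin{equation*}
\KL(\Pi(P)\|\Pi(P'))=-\sum_i\E\ln Y_i=\sum_i\KL(W^i_P\|W^i_{P'}).
\end{equation*}
Since $\KL\le\chi^2$, we obtain \eqref{eq:kl}. Likewise,
\begin{equation*}
\TV(\Pi(P),\Pi(P'))=\E\Big(1-\prod_iY_i\Big)_+\le\sum_i\E(1-Y_i)_+ ,
\end{equation*}
and the $i$-th term equals $\TV(W^i_P,W^i_{P'})$. This is \eqref{eq:tv}.

\emph{Lemma~\ref{lem:budget}.} Take $P=P_a$, fix a device, and drop its index. Fix a transcript and put $V_z=W_z-W_\bot$. Let $\E_\gamma$ denote expectation over a link record of color $\gamma$.

For a link $e$ of that color, let $\xi_e=1$ if its entry is overwritten and $\xi_e=-1$ otherwise. These signs are independent and uniform. Put $\widehat V(e)=\E_\gamma[V_z\xi_e]$. Bessel's inequality gives
\begin{equation*}
\sum_{e\text{ of color }\gamma}\widehat V(e)^2\le\E_\gamma V_z^2 .
\end{equation*}
Forcing $\xi_e=-1$ lowers $\E_\gamma V_z$ by exactly $\widehat V(e)$. The two links removed by a cut have different colors, so
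\begin{equation*}
W_{P_a}-W_{P_a^{-j}}=\frac\beta4\big[\widehat V(j,j+1)+\widehat V(j+1,j)\big].
\end{equation*}
The blank symbol has probability at least $\frac14$, so $W_{P_a^{-j}}\ge W_\bot/4$. Consequently,
\begin{equation*}
\sum_j\frac{(W_{P_a}-W_{P_a^{-j}})^2}{W_{P_a^{-j}}}\le\frac{\beta^2}2\sum_{\gamma=1}^4\frac{\E_\gamma V_z^2}{W_\bot}.
\end{equation*}
By \eqref{eq:W}, the right side integrates to at most $6\beta^2\epsilon^2$. Summing over devices and applying \eqref{eq:kl} proves the lemma.

\emph{Lemma~\ref{lem:cut}.} Condition on $a_1,\dots,a_j$. Let $P^0$ be the law in which no table involving a visit later than $j$ is overwritten. It does not depend on $a_{j+1},\dots,a_N$. A fixed vector is within distance less than $\frac14$ of at most one element of $\cC$. Under $P^0$, the protocol therefore succeeds with probability at most $N/M$.

We compare $P^0$ with $P_a^{-j}$ using \eqref{eq:tv} with $P=P^0$. The densities $W_z$ then do not depend on the remaining secrets. Again put $V_z=W_z-W_\bot$.

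Consider one of the five non-blank types of record, namely the well records or one color. Pass from $P^0$ to $P_a^{-j}$ by turning on the overwriting in one table at a time. This takes at most $N$ steps. Because the chain is cut, each table turned on involves only visits later than $j$. Distinct tables of one type involve distinct visits.

Just before a step, the table concerned has independent uniform entries $(E_y)_{y\in\cC}$, independent of the other tables. The current law of the record does not depend on the one or two secrets of this table. Condition on all other secrets, and let $\E_z$ refer to the current law. In absolute value, the step changes the mean of $V_z$ by at most
\begin{equation*}
\delta=\big|\E_z[V_z\mid E_y=o]-\E_zV_z\big| .
\end{equation*}
Here the address $y$ is a uniform secret. The written value $o$ is independent of $y$, and its law is at most twice the uniform law, since only its sign is fixed.

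The centered variables $\E_z[V_z\mid E_y]-\E_zV_z$, $y\in\cC$, are projections of $V_z$ onto orthogonal subspaces. Averaging over $y$ and $o$ therefore gives
\begin{equation*}
\E\,\delta^2\le\frac2M\sum_{y\in\cC}\mathrm{Var}\big(\E_z[V_z\mid E_y]\big)\le\frac2M\,\E_zV_z^2 .
\end{equation*}
By the Cauchy--Schwarz inequality and \eqref{eq:W},
\begin{equation*}
\E\int\delta\le\Big(\int\frac{\E\,\delta^2}{W_\bot}\Big)^{1/2}\le\sqrt{\frac{6\epsilon^2}{M}} .
\end{equation*}
Now sum over steps, types and devices. The probabilities of the types add up to at most one. The mean total variation distance between $\Pi(P^0)$ and $\Pi(P_a^{-j})$ is thus at most $\frac12nN\sqrt{6/M}$. Adding $N/M$ gives at most $3nN/\sqrt M$.

\subsection{Proofs of Proposition~\ref{prop:main} and Lemma~\ref{lem:quad}}\label{ap:main}

We use the following consequence of data processing. If an event has probability at least $\frac12$ under one law and at most $s$ under a second, then the divergence of the first from the second is at least
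\begin{equation}\label{eq:binary}
\tfrac12\ln(1/s)-\ln2 .
\end{equation}

\emph{Proposition~\ref{prop:main}.} Let $H$ be the largest integer with $C_3(4H+3)2^H\le X$. Then $1\le H\le\Lambda-1$, $N\le4\kappa$, and $2^H\ge X/(14C_3\Lambda)$. In particular, $\beta\le1/(4H^2)$.

Take $m=\lfloor(d-1)/(3H+3)\rfloor$, and let the instance ignore any remaining coordinates. By \eqref{eq:dim},
\begin{equation*}
m\ge\frac d{6\Lambda},\qquad m\ge64\ln(3nN).
\end{equation*}
Lemma~\ref{lem:inst} gives the required smoothness. For every $j<j_0$, Lemma~\ref{lem:cut} bounds the probability of success under $P_a^{-j}$ by $e^{-m/32}$.

Suppose that, with uniform secrets, a protocol succeeds under $P_a$ with probability at least $\frac12$. Apply \eqref{eq:binary} to the joint laws of the secrets and the transcript. For every $j<j_0$, this gives
\begin{equation*}
\E_a\KL\big(\Pi(P_a)\,\|\,\Pi(P_a^{-j})\big)\ge\frac m{64}-\ln2\ge\frac m{128}.
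\end{equation*}
There are $j_0-1\ge2^H$ such indices. Lemma~\ref{lem:budget} now yields
\begin{equation*}
6n\beta^2\epsilon^2\ge\frac{2^Hm}{128}\ge\frac{cXd}{\Lambda^2}.
\end{equation*}
This contradicts \eqref{eq:cond} when $c_2$ is small enough. Every protocol therefore fails with probability above $\frac12$ for some choice of secrets, and Lemma~\ref{lem:inst} bounds its gap.

\emph{Lemma~\ref{lem:quad}.} The first inequality holds by definition. For the second, take $\cC\subset\mathbb R^d$ as above, with $M\ge e^{d/8}$. Let $f(w;z)=-\langle z,w\rangle$ and $R(w)=\mu\|w\|^2/2$. For uniform $a\in\cC$, let the record be $Ga$ with probability $\beta$ and $\bot=0$ otherwise, where $\beta^2=\min\{1,r/100\}$. Assumptions~\ref{as:lip}--\ref{as:loss} hold, and the gap is $\frac\mu2\|w-\beta Ga/\mu\|^2$.

A fixed $w$ has gap below $\beta^2G^2/(8\mu)$ for at most one $a$. With all records blank, this event therefore has probability at most $1/M$. By \eqref{eq:kl} and \eqref{eq:W}, the divergence from the all-blank transcript is at most $3n\beta^2\epsilon^2\le0.03\,d$. For $d\ge23$, this is less than $d/16-\ln2$. By \eqref{eq:binary}, the event has probability below $\frac12$, so the expected gap is at least $\beta^2G^2/(16\mu)$.

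\subsection{Proof of Lemma~\ref{lem:vr}}\label{ap:vr}

Consider a stage whose starting point has expected gap at most $\theta G^2/\mu$. This holds for $\theta=1$. Put $e_s=v_s+\nabla R(w_s)-\nabla F(w_s)$ and $\delta_s=w_{s+1}-w_s$. Smoothness gives
\begin{equation*}
F(w_{s+1})\le F(w_s)-\frac{\|\nabla F(w_s)\|^2}{4L}-\frac L2\|\delta_s\|^2+\frac{\|e_s\|^2}{4L}.
\end{equation*}
Let $s_0\le s$ be the latest multiple of $I$. The increments of $e_s$ after $s_0$ are martingale differences, so Lemma~\ref{lem:djw} gives
\begin{equation*}
\E\|e_s\|^2\le\frac{\theta G^2}2+\frac{L^2}I\sum_{s_0\le s'<s}\E\|\delta_{s'}\|^2 .
\end{equation*}
Each $s'$ appears in at most $I$ of these sums. Adding up the descent inequalities, the terms in $\delta_s$ have a negative total and can be dropped. Thus
\begin{equation*}
\frac1S\sum_{s<S}\E\|\nabla F(w_s)\|^2\le\frac{4L}S\cdot\frac{\theta G^2}\mu+\frac{\theta G^2}2\le\frac34\theta G^2 .
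\end{equation*}
By the PL condition, the returned point has expected gap at most $\theta G^2/(2\mu)$, as the next stage requires.

The stage uses at most $C\nu(1/\theta+\kappa/\sqrt\theta)$ devices. Both terms grow geometrically as $\theta$ is halved, so the same bound, with a larger constant, holds for all stages up to this one combined. Let $\theta$ be the parameter of the first stage that cannot be completed. Then $n<C\nu(1/\theta+\kappa/\sqrt\theta)$, which gives $\theta\le C(r+\kappa^2r^2)$. The protocol outputs the starting point of that stage. Its expected gap is at most $\theta G^2/\mu$, and $\theta\le1$.

\begin{thebibliography}{99}

\bibitem{klnrs} S.~P. Kasiviswanathan, H.~K. Lee, K.~Nissim, S.~Raskhodnikova, and A.~Smith, ``What can we learn privately?,'' \emph{SIAM J. Comput.}, 2011.

\bibitem{djw} J.~C. Duchi, M.~I. Jordan, and M.~J. Wainwright, ``Minimax optimal procedures for locally private estimation,'' \emph{J. Amer. Statist. Assoc.}, 2018.

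\bibitem{stich} S.~U. Stich, ``Unified optimal analysis of the (stochastic) gradient method,'' arXiv:1907.04232, 2019.

\bibitem{polyak} B.~T. Polyak, ``Gradient methods for the minimisation of functionals,'' \emph{USSR Comput. Math. Math. Phys.}, 1963.

\bibitem{karimi} H.~Karimi, J.~Nutini, and M.~Schmidt, ``Linear convergence of gradient and proximal-gradient methods under the Polyak-\L ojasiewicz condition,'' in \emph{Proc. ECML PKDD}, 2016.

\bibitem{sarah} L.~M. Nguyen, J.~Liu, K.~Scheinberg, and M.~Tak\'a\v{c}, ``SARAH: A novel method for machine learning problems using stochastic recursive gradient,'' in \emph{Proc. ICML}, 2017.

\bibitem{spider} C.~Fang, C.~J. Li, Z.~Lin, and T.~Zhang, ``SPIDER: Near-optimal non-convex optimization via stochastic path-integrated differential estimator,'' in \emph{Proc. NeurIPS}, 2018.

\bibitem{page} Z.~Li, H.~Bao, X.~Zhang, and P.~Richt\'arik, ``PAGE: A simple and optimal probabilistic gradient estimator for nonconvex optimization,'' in \emph{Proc. ICML}, 2021.

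\bibitem{yue} P.~Yue, C.~Fang, and Z.~Lin, ``On the lower bound of minimizing Polyak-\L ojasiewicz functions,'' in \emph{Proc. COLT}, 2023.

\bibitem{bai} Y.~Bai, Y.~Liu, and L.~Luo, ``On the complexity of finite-sum smooth optimization under the Polyak-\L ojasiewicz condition,'' in \emph{Proc. ICML}, 2024.

\bibitem{carmon} Y.~Carmon, J.~C. Duchi, O.~Hinder, and A.~Sidford, ``Lower bounds for finding stationary points I,'' \emph{Math. Program.}, 2020.

\bibitem{arjevani} Y.~Arjevani, Y.~Carmon, J.~C. Duchi, D.~J. Foster, N.~Srebro, and B.~Woodworth, ``Lower bounds for non-convex stochastic optimization,'' \emph{Math. Program.}, 2023.

\bibitem{arora} R.~Arora, R.~Bassily, T.~Gonz\'alez, C.~Guzm\'an, M.~Menart, and E.~Ullah, ``Faster rates of convergence to stationary points in differentially private optimization,'' in \emph{Proc. ICML}, 2023.

\bibitem{wang} D.~Wang, M.~Ye, and J.~Xu, ``Differentially private empirical risk minimization revisited: Faster and more general,'' in \emph{Proc. NeurIPS}, 2017.

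\bibitem{menart} M.~Menart, E.~Ullah, R.~Arora, R.~Bassily, and C.~Guzm\'an, ``Differentially private non-convex optimization under the KL condition with optimal rates,'' in \emph{Proc. ALT}, 2024.

\bibitem{liu} D.~Liu and O.~Simeone, ``Privacy for free: Wireless federated learning via uncoded transmission with adaptive power control,'' \emph{IEEE J. Sel. Areas Commun.}, 2021.

\bibitem{lowy} A.~Lowy, A.~Ghafelebashi, and M.~Razaviyayn, ``Private non-convex federated learning without a trusted server,'' in \emph{Proc. AISTATS}, 2023.

\bibitem{gao} C.~Gao, A.~Lowy, X.~Zhou, and S.~J. Wright, ``Private heterogeneous federated learning without a trusted server revisited: Error-optimal and communication-efficient algorithms for convex losses,'' arXiv:2407.09690, 2024.

\bibitem{vavasis} S.~A. Vavasis, ``Black-box complexity of local minimization,'' \emph{SIAM J. Optim.}, 1993.

\bibitem{bubeck} S.~Bubeck and D.~Mikulincer, ``How to trap a gradient flow,'' in \emph{Proc. COLT}, 2020.

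\bibitem{jmr} M.~Joseph, J.~Mao, and A.~Roth, ``Exponential separations in local differential privacy,'' in \emph{Proc. SODA}, 2020.

\bibitem{ullman} J.~Ullman, ``Tight lower bounds for locally differentially private selection,'' arXiv:1802.02638, 2018.

\bibitem{braverman} M.~Braverman, A.~Garg, T.~Ma, H.~L. Nguyen, and D.~P. Woodruff, ``Communication lower bounds for statistical estimation problems via a distributed data processing inequality,'' in \emph{Proc. STOC}, 2016.

\bibitem{dr} J.~Duchi and R.~Rogers, ``Lower bounds for locally private estimation via communication complexity,'' in \emph{Proc. COLT}, 2019.

\bibitem{barnes} L.~P. Barnes, W.-N. Chen, and A.~\"Ozg\"ur, ``Fisher information under local differential privacy,'' arXiv:2005.10783, 2020.

\bibitem{bun} M.~Bun and T.~Steinke, ``Concentrated differential privacy: Simplifications, extensions, and lower bounds,'' in \emph{Proc. TCC}, 2016.

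\end{thebibliography}

\end{document}
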